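\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P^1(\F_q)}
\newcommand{\PGL}{\operatorname{PGL}_2(\F_q)}
\newcommand{\e}{\mathbf e}
\newcommand{\eq}{\mathbf e_q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Modular square roots of shifted primes]{A short proof of a bound for exponential sums with modular square roots of shifted primes}
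\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shparlinski and Xiao have estimated exponential sums over the solutions to $x^2\equiv ap+b \bmod q$, where $q$ is prime and $p$ runs over the primes up to $P$. We give a short proof of their estimate in all ranges of $P$. The only deep input is the Weil bound in one variable, which is applied once, and the main step is an average over the sublattices of prime index in $\Z^2$. The argument also gives a stronger bound for $q^{3/4}<P<q^{3/2}$. For example, at $P=q$ the exponent $17/18$ becomes $15/16$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Throughout, $q$ is an odd prime, $\chi$ is the Legendre symbol on the field $\F_q$, and
\[
\e(z)=\exp(2\pi i z),\qquad \eq(z)=\e(z/q).
\]
Exponential sums over square roots modulo $q$ are, up to normalisation, Sali\'e sums, see~\cite[Lemma~12.4]{IK}. Bilinear forms in these sums have been used to study the square roots of primes~\cite{DKSZ,SSZ} and the large sieve with square moduli~\cite{Bai}.

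Shparlinski and Xiao~\cite{SX} have recently treated the square roots of \emph{shifted} primes $ap+b$. Our purpose is to reach their bound on sums over primes by a simpler route.

\subsection{Set-up}
For integers $a$, $b$, $\lambda$ with $\gcd(a\lambda,q)=1$, put
\[
f(n)=\sum_{\substack{x\in\F_q\\ x^2=an+b}}\eq(\lambda x)
\qquad\text{and}\qquad
S_{a,b,\lambda}(P)=\sum_{p\le P}f(p),
\]
where $p$ runs over primes. We allow $q\mid b$. Clearly $|f(n)|\le2$, and for $q\nmid k$ the function $n\mapsto f(kn)$ is of the same form, with $ak$ in place of $a$.

The main result of~\cite{SX}, which is the combination of Theorems~2.10 and~2.11 there, is
\begin{equation}\label{eq:SX}
|S_{a,b,\lambda}(P)|\le P^{o(1)}
\begin{cases}
P^{7/9}q^{1/6}, & q^{3/4}\le P\le q^{3/2},\\
P^{5/6}q^{1/12}, & q^{3/2}<P\le q^2,\\
Pq^{-1/4}, & P>q^2.
\end{cases}
\end{equation}
It controls the distribution of the multiset $\cR_{a,b}(P)$ of all roots $x\in\{0,\ldots,q-1\}$ of $x^2\equiv ap+b\bmod q$ with $p\le P$. We write $N_{a,b}(H,P)$ for the number of these roots in $[0,H)$.

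The constants implied by $O$ and $\ll$ are absolute. An inequality $X\le YZ^{o(1)}$ means that $X\le c(\varepsilon)YZ^\varepsilon$ for every $\varepsilon>0$. In particular, all bounds are uniform in $a$, $b$ and $\lambda$. Sums such as $\sum_{n\le X}$ and $\sum_{mn\le X}$ are over positive integers. As usual, $\tau$, $\mu$ and $\Lambda$ are the divisor, M\"obius and von Mangoldt functions.

\section{Main results}

\subsection{Bounds of bilinear sums}
We need two estimates. The first is the standard Type-II bound, see~\cite[Corollary~2.8]{SX} and~\cite[Theorem~1.17]{FKM1}. We include its proof.

\begin{thm}\label{thm:II}
For real $P\ge2$ and $V\ge U\ge1$, and complex weights with $|\alpha_m|,|\beta_n|\le P^{o(1)}$, we have
\[
\Biggl|\sum_{\substack{mn\le P\\ U<n\le V}}\alpha_m\beta_nf(mn)\Biggr|
\le\left(PU^{-1/2}+Pq^{-1/4}+(PV)^{1/2}q^{1/4}\right)(Pq)^{o(1)}.
\]
\end{thm}

In the second, neither variable carries a weight.

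\begin{thm}\label{thm:tau}
For real $X\ge1$, we have
\[
\Biggl|\sum_{n\le X}\tau(n)f(n)\Biggr|\le\left(X^{1/2}q^{3/8}+Xq^{-1/2}\right)(Xq)^{o(1)}.
\]
\end{thm}

\begin{rem}
The closest earlier result is due to Fouvry, Kowalski and Michel~\cite[Theorems~1.15 and~1.16]{FKM1}. Using the spectral theory of automorphic forms, they obtain the same exponents, for $X\le q$, for smoothed sums of general trace functions. Their bound loses a power when the smoothing is removed, and we avoid this by working uniformly in an additive twist. For Dirichlet characters, a proof without spectral theory, based on a delta method, is given in~\cite{AHLS}.

Several ideas in our proof come from earlier work. The correlation sums of Lemma~\ref{lem:corr} are those of~\cite{FKM2}. The average over sublattices is an elementary form of amplification~\cite{DFI} by Hecke operators, in the spirit of Venkatesh~\cite{Ven}. Variables are separated by the inequality which Gallagher~\cite{Gal} used for the large sieve.
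\end{rem}

\subsection{Bounds of sums over primes and distribution of the roots}
One decomposition of $\Lambda$, with one free parameter, now covers every range of $P$.

\begin{thm}\label{thm:main}
For real $P\ge2$ and integers $a,b,\lambda$ with $\gcd(a\lambda,q)=1$, we have
\[
|S_{a,b,\lambda}(P)|\le\left(P^{3/4}q^{3/16}+P^{5/6}q^{1/12}+Pq^{-1/4}\right)P^{o(1)}.
\]
\end{thm}

The three terms dominate for $P\le q^{5/4}$, for $q^{5/4}\le P\le q^2$ and for $P\ge q^2$, respectively. Moreover,
\[
\frac{P^{3/4}q^{3/16}}{P^{7/9}q^{1/6}}=\left(\frac{q^{3/4}}{P}\right)^{1/36}
\qquad\text{and}\qquad
\frac{P^{5/6}q^{1/12}}{P^{7/9}q^{1/6}}=\left(\frac{P}{q^{3/2}}\right)^{1/18}.
\]
Hence Theorem~\ref{thm:main} contains~\eqref{eq:SX}, and improves it for $q^{3/4}<P<q^{3/2}$.

\begin{rem}
The proof of~\eqref{eq:SX} in~\cite{SX} rests on a Type-I bound, obtained from shifts by products, a fourth moment, and an estimate for a complete sum in two variables quoted from~\cite[Appendix~B]{DKSZ}. It also uses the Bombieri bound along curves, the Vaughan identity for large $P$, and the Heath-Brown identity with a smooth partition of unity for small $P$. Of these we keep only the Heath-Brown identity, of order three and without smoothing. The Type-I bounds~\cite[Theorems~2.2 and~2.3]{SX} are neither used nor reproved here.
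\end{rem}

\begin{rem}
In~\cite[Section~8.3]{SX} the Type-I bound is applied with $N=N_1N_2$. The variable $n=n_1n_2$ then has a divisor-like weight, which~\cite[Theorem~2.2]{SX} does not allow, and we do not see how to justify that step as written. Sums with two long variables of this kind are what Theorem~\ref{thm:tau} handles.
\end{rem}

The Erd\H os--Tur\'an inequality~\cite[Chapter~2, Theorem~2.5]{KN} gives
\[
N_{a,b}(H,P)-\frac Hq\#\cR_{a,b}(P)\ll\frac Pq+\sum_{\lambda=1}^{q-1}\frac{|S_{a,b,\lambda}(P)|}{\lambda}.
\]
This yields the following sharpening of~\cite[Corollary~2.13]{SX}, which is trivial for $P<q^{3/4}$.

\begin{cor}
For $1\le H\le q$, $P\ge2$ and $\gcd(a,q)=1$, we have
\[
\left|N_{a,b}(H,P)-\frac Hq\#\cR_{a,b}(P)\right|
\le\left(P^{3/4}q^{3/16}+P^{5/6}q^{1/12}+Pq^{-1/4}\right)P^{o(1)}.
\]
\end{cor}

\section{Proof of Theorem~\ref{thm:II}}

\subsection{Preliminary transformations}
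Define $A=b/a\in\F_q$ and $B=a\lambda^2/4\in\F_q^*$, and a function on the projective line $\PP$ by
\[
F(t)=\chi(t)\eq(At+B/t)\quad(t\in\F_q^*),\qquad F(0)=F(\infty)=0.
\]
By orthogonality,
\[
f(n)=\frac1q\sum_{t\in\F_q}\eq\bigl((n+A)t\bigr)\sum_{x\in\F_q}\eq(\lambda x-tx^2/a).
\]
The inner sum vanishes for $t=0$. Otherwise it is a Gauss sum, equal to $\eta q^{1/2}\chi(t)\eq(B/t)$, where $|\eta|=1$ and $\eta$ depends only on $a$ and $q$. Thus, as in~\cite[Section~5.1]{SX},
\begin{equation}\label{eq:Fourier}
f(n)=\eta q^{-1/2}\sum_{t\in\F_q}F(t)\eq(nt).
\end{equation}
Summing geometric series, and comparing with the trivial bound, we note for later use that
\begin{equation}\label{eq:PV}
\sum_{n\le X}f(n)\ll\min\{X,\,q^{1/2}\log q\}\ll X^{1/2}q^{3/8}.
\end{equation}

\subsection{Application of the Weil bound}
We use the Weil bound in the following form, see~\cite{CP}. If $g_1,g_2\in\F_q(t)$ have bounded degree, $g_1\ne0$ and $g_2$ is not constant, then
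\[
\sum_t\chi(g_1(t))\eq(g_2(t))\ll q^{1/2},
\]
where $t$ runs over the elements of $\F_q$ other than the poles.

For a fractional linear transformation $\gamma\in\PGL$, put
\[
C(\gamma)=\sum_{t\in\PP}F(\gamma t)\overline{F(t)}.
\]

\begin{lem}\label{lem:corr}
We have $C(\gamma)\ll q^{1/2}$, unless $\gamma$ is the identity, or $A\ne0$ and $\gamma$ is the map $t\mapsto B/(At)$.
\end{lem}

\begin{proof}
Let $\varphi(t)=At+B/t$. By the Weil bound we can assume that $\varphi(\gamma t)-\varphi(t)$ is constant.

If $A\ne0$, then $\gamma$ permutes the poles $0$ and $\infty$ of $\varphi$, so $\gamma t=ct$ or $\gamma t=c/t$. Comparing coefficients gives $c=1$ or $c=B/A$, respectively.

If $A=0$, then $1/(\gamma t)=1/t+c$, and $c\ne0$ unless $\gamma$ is the identity. Putting $u=1/t$, we find that $|C(\gamma)|=\bigl|\sum_{u\in\F_q}\chi(u(u+c))\bigr|=1$.
\end{proof}

\subsection{Concluding the argument}
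It suffices to bound the part $T$ of the sum in which $N<n\le2N$, where $U\le N\le\min\{V,P\}$. Let $M=P/N$. The Cauchy inequality in $m$ gives
\[
|T|^2\le MP^{o(1)}\sum_{N<n_1,n_2\le2N}\Biggl|\sum_{m\le P/\max\{n_1,n_2\}}f(mn_1)\overline{f(mn_2)}\Biggr|.
\]
For the $O(N+N^2/q)$ pairs with $q\mid n_1n_2(n_1-n_2)$, the inner sum is $O(M)$. For any other pair and any $h\in\F_q$, we see from~\eqref{eq:Fourier} that
\[
\sum_{m\in\F_q}f(mn_1)\overline{f(mn_2)}\eq(hm)=C(\gamma),\qquad \gamma t=(n_2t-h)/n_1.
\]
This $\gamma$ fixes $\infty$ and is not the identity, so $C(\gamma)\ll q^{1/2}$. By completion~\cite[Section~12.2]{IK}, the inner sum is then $O(Mq^{-1/2}+q^{1/2}\log q)$. Therefore
\[
|T|^2\le\left(P^2N^{-1}+P^2q^{-1/2}+PNq^{1/2}\right)(Pq)^{o(1)},
\]
which proves Theorem~\ref{thm:II}.

\section{Proof of Theorem~\ref{thm:tau}}

\subsection{Preliminaries}
Lemma~\ref{lem:corr} shows that the functions $t\mapsto F(\gamma t)$ are almost orthogonal, in the following sense.

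\begin{lem}\label{lem:orth}
If $\Gamma\subseteq\PGL$ and $\#\Gamma\le q^{1/2}$, then for any complex function $\nu$ on $\PP$ we have
\[
\sum_{\gamma\in\Gamma}\Bigl|\sum_t\nu(t)F(\gamma t)\Bigr|\ll\Bigl(q\,\#\Gamma\sum_t|\nu(t)|^2\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
The left side equals $\sum_t\nu(t)\sum_\gamma\xi_\gamma F(\gamma t)$ for some $\xi_\gamma$ with $|\xi_\gamma|=1$. We apply the Cauchy inequality in $t$. Since Lemma~\ref{lem:corr} has at most two exceptions,
\[
\sum_t\Bigl|\sum_{\gamma\in\Gamma}\xi_\gamma F(\gamma t)\Bigr|^2
\le\sum_{\gamma_1,\gamma_2\in\Gamma}|C(\gamma_1\gamma_2^{-1})|
\ll q\,\#\Gamma+q^{1/2}(\#\Gamma)^2,
\]
and the result follows.
\end{proof}

Now let $\|\cdot\|$ be any Euclidean norm on $\R^2$, that is, the square root of a positive definite quadratic form. For a lattice $\cL$, let $\prim\cL$ be its set of primitive vectors, and let $\vol\cL$ be its covolume with respect to this norm.

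Take a shortest nonzero vector $w_1\in\cL$ and a shortest vector $w_2\in\cL\setminus\Z w_1$. It is classical that these form a basis of $\cL$, called \emph{reduced}, and that the angle $\psi$ between them satisfies $|\cos\psi|\le1/2$. Hence
\begin{equation}\label{eq:reduced}
\|xw_1+yw_2\|^2\ge\tfrac12\left(x^2\|w_1\|^2+y^2\|w_2\|^2\right),\qquad\|w_1\|\|w_2\|\ge\vol\cL.
\end{equation}

\begin{lem}\label{lem:count}
For any lattice $\cL$ and any Euclidean norm, we have
\[
\sum_{v\in\prim\cL}e^{-\|v\|^2}\ll1+\frac1{\vol\cL}.
\]
\end{lem}

\begin{proof}
Only four primitive vectors $xw_1+yw_2$ have $xy=0$. For the others, use~\eqref{eq:reduced} and the bound $\sum_{x\ne0}e^{-c^2x^2/2}\ll1/c$, valid for all $c>0$.
\end{proof}

\subsection{Amplification}
For $v=(h,m)\in\Z^2\setminus q\Z^2$, let $[v]$ be the point $h/m\in\PP$, and write $F[v]$ for the value of $F$ there. For $v\in q\Z^2$ we put $F[v]=0$. The next lemma is the main step.

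\begin{lem}\label{lem:key}
For any Euclidean norm such that $\vol\Z^2=1/Y$ with $Y\le q$, we have
\[
\sum_{v\in\prim\Z^2}F[v]e^{-\pi\|v\|^2}\ll1+Y^{1/2}q^{3/8}(\log q)^3.
\]
\end{lem}

\begin{proof}
For a sublattice $\cL\subseteq\Z^2$, put
\[
E(\cL)=\sum_{v\in\prim\cL}F[v]e^{-\pi\|v\|^2}.
\]
Lemma~\ref{lem:count} gives $E(\Z^2)\ll1+Y$. So we can assume that $Y>q^{3/4}$ and that $q$ is large. Let $L=q^{1/4}/3$.

\smallskip
\emph{Step 1: averaging over sublattices.}
Let $\ell\in(L/2,L]$ be prime. The sublattices of index $\ell$ are the preimages of the $\ell+1$ lines through the origin in $\F_\ell^2$. Each $v\in\prim\Z^2$ lies in exactly one of them. In each of the other $\ell$, the primitive vector in the direction of $v$ is $\ell v$. Hence, by Lemma~\ref{lem:count},
\[
\sum_{[\Z^2:\cL]=\ell}E(\cL)=E(\Z^2)+\ell E(\ell\Z^2)=E(\Z^2)+O(Y/L).
\]
Let $\fL$ be the set of these sublattices for all primes $\ell\in(L/2,L]$, so that $\#\fL\le2L^2\le q^{1/2}$. Averaging over $\ell$, we obtain
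\begin{equation}\label{eq:amp}
E(\Z^2)\ll\frac{\log q}{L}\sum_{\cL\in\fL}|E(\cL)|+\frac YL.
\end{equation}

For each $\cL\in\fL$, of index $\ell$ say, fix a reduced basis $w_1,w_2$ and let $\gamma_\cL$ be the integer matrix with these columns. Its determinant is $\pm\ell$, so it defines an element of $\PGL$.

\smallskip
\emph{Step 2: these elements are distinct.}
The Voronoi cell
\[
\cV=\{u\in\R^2:\ \|u\|\le\|u-v\|\text{ for all }v\in\Z^2\}
\]
is convex, symmetric and of Lebesgue measure $1$. If $u,u'\in\cV$, then $\cV$ contains the parallelogram with vertices $\pm u,\pm u'$, and so $|\det(u,u')|\le1/2$.

For $v\in\Z^2$ we have $2\ell v\in2\cL$. Therefore $w_1-2\ell v\ne0$ and $w_2-2\ell v\notin\Z w_1$. The minimality of $w_i$ gives $\|w_i\|\le\|w_i-2\ell v\|$, that is, $w_i\in2\ell\cV$.

Now let $\cL'\in\fL$ have index $\ell'$ and basis $w_1',w_2'$. The entries of the integer matrix $\adj(\gamma_\cL)\gamma_{\cL'}$ are $\pm\det(w_i,w_j')$, so they are at most $2\ell\ell'<q/2$ in absolute value. If $\gamma_\cL$ and $\gamma_{\cL'}$ agree in $\PGL$, then this matrix is scalar modulo $q$, and hence equals $cI$ for some $c\in\Z$. Taking determinants gives $c^2=\ell\ell'$. Thus $\ell=\ell'=|c|$, so $\gamma_{\cL'}=\pm\gamma_\cL$ and $\cL'=\cL$.

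\smallskip
\emph{Step 3: separation of variables.}
For $s=(s_1,s_2,s_3)\in\R^2\times[-1,1]$ and $v=(x,y)$, define
\begin{gather*}
R_s(v)=e^{2s_1}x^2+e^{2s_2}y^2,\qquad Q_s(v)=R_s(v)+s_3e^{s_1+s_2}xy,\\
G_\cL(s)=\sum_{v\in\prim\Z^2}F(\gamma_\cL[v])e^{-\pi Q_s(v)}.
\end{gather*}
Then $E(\cL)=G_\cL(s_\cL)$, where $s_\cL=(\log\|w_1\|,\log\|w_2\|,2\cos\psi)$.

Since $\ell\Z^2\subseteq\cL\subseteq\Z^2$, we have $\rho_i\le\|w_i\|\le L\rho_i$, where $\rho_1,\rho_2$ are the successive minima of $\Z^2$. Also $\|w_1\|\|w_2\|\ge\ell/Y$. So all the points $s_\cL$ lie in a union $\Omega\subseteq\R^2\times[-1,1]$ of $O((\log q)^2)$ unit cubes, throughout which
\begin{equation}\label{eq:Omega}
e^{s_1+s_2}\gg L/Y.
\end{equation}

A smooth function $g$ on a unit interval satisfies $\max|g|\le\int(|g|+|g'|)$. Using this in each of the three variables, we get
\begin{equation}\label{eq:Sob}
\sum_{\cL\in\fL}|E(\cL)|\le\sum_D\int_\Omega\sum_{\cL\in\fL}|DG_\cL(s)|\,ds,
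\end{equation}
where $D$ runs over the eight operators $\partial_{s_1}^{i}\partial_{s_2}^{j}\partial_{s_3}^{k}$ with $i,j,k\in\{0,1\}$.

Fix $D$ and $s\in\Omega$. We have $Q_s\ge R_s/2$, and all the derivatives of $Q_s$ which occur are $O(R_s)$. Hence
\[
De^{-\pi Q_s(v)}\ll(1+R_s(v))^3e^{-\pi R_s(v)/2}\ll e^{-R_s(v)}.
\]
We can thus differentiate termwise, and write
\[
DG_\cL(s)=\sum_{t\in\PP}\nu(t)F(\gamma_\cL t),\qquad
\nu(t)=\sum_{\substack{v\in\prim\Z^2\\ [v]=t}}De^{-\pi Q_s(v)},
\]
where $\nu$ does not depend on $\cL$.

By~\eqref{eq:Omega} and Lemma~\ref{lem:count} for the norm $R_s^{1/2}$, we have $\sum_t|\nu(t)|\ll Y/L$. The vectors occurring in a single $\nu(t)$ are primitive vectors of one sublattice of index $q$, so the same lemma gives $\nu(t)\ll1+Y/(qL)\ll1$. Therefore $\sum_t|\nu(t)|^2\ll Y/L$. By Step~2, Lemma~\ref{lem:orth} applies and yields
\[
\sum_{\cL\in\fL}|DG_\cL(s)|\ll(qLY)^{1/2}.
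\]
Inserting this in~\eqref{eq:Sob} and then in~\eqref{eq:amp}, we conclude that
\[
E(\Z^2)\ll(qY/L)^{1/2}(\log q)^3+Y/L\ll Y^{1/2}q^{3/8}(\log q)^3.\qedhere
\]
\end{proof}

\subsection{Poisson summation}
Put $\Delta=X^{1/2}q^{3/8}+Xq^{-1/2}$. For $0<M\le N$ with $MN=X$, and for $\vartheta\in\R$, consider
\[
\Theta(\vartheta)=\sum_{\substack{m,n\in\Z\\ q\nmid m}}f(mn)\e(\vartheta mn)e^{-\pi(m^2/M^2+n^2/N^2)}.
\]
We claim that, uniformly in $M$, $N$ and $\vartheta$,
\begin{equation}\label{eq:Theta}
|\Theta(\vartheta)|\le\Delta(Xq)^{o(1)}.
\end{equation}

Substitute~\eqref{eq:Fourier} and apply the Poisson formula
\[
\sum_{n\in\Z}\e(n\xi)e^{-\pi n^2/N^2}=N\sum_{k\in\Z}e^{-\pi N^2(k+\xi)^2}
\]
with $\xi=mt/q+\vartheta m$. As $t$ runs over $\{0,\ldots,q-1\}$ and $k$ over $\Z$, the number $h=qk+mt$ takes each integer value once, and $t=h/m$ in $\F_q$. Since $F[(h,m)]=0$ when $q\mid m$, we arrive at
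\begin{equation}\label{eq:dual}
\Theta(\vartheta)=\eta Nq^{-1/2}\sum_{v\in\Z^2}F[v]e^{-\pi\|v\|^2},
\end{equation}
where
\[
\|(h,m)\|^2=N^2(h/q+\vartheta m)^2+m^2/M^2.
\]
For this norm $\vol\Z^2=1/Y$ with $Y=qM/N\le q$, whatever the value of $\vartheta$.

We sort the terms of~\eqref{eq:dual} by $d=\gcd(h,m)$. Those with $q\mid d$ vanish. Otherwise $F[dv]=F[v]$, and Lemma~\ref{lem:key} for the norm $d\|\cdot\|$ bounds their sum by
\[
O\left(1+d^{-1}Y^{1/2}q^{3/8}(\log q)^3\right).
\]
We use this for $d\le M\log q$. The remaining nonzero terms have $|m|>M\log q$. As $N\ge1$, their sum is
\[
\ll(1+q/N)e^{-(\log q)^2}\sum_{m\ne0}e^{-m^2/M^2}\ll M.
\]
Altogether,
\[
|\Theta(\vartheta)|\le Nq^{-1/2}\left(M+Y^{1/2}q^{3/8}\right)(Xq)^{o(1)},
\]
which is~\eqref{eq:Theta}.

\subsection{Concluding the argument}
For $1\le Z\le X$ and $u>0$, let
\[
\Phi(u)=\sum_{mn\le Z}f(mn)e^{-\pi(um^2+n^2/u)/X}.
\]
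Suppose that $u\ge1$, and take $M=(X/u)^{1/2}$ and $N=(Xu)^{1/2}$. Then
\[
\Phi(u)=\frac12\int_0^1\Theta(\vartheta)\sum_{k\le Z}\e(-\vartheta k)\,d\vartheta+O\left(Xq^{-1}\log(2X)\right),
\]
where the error accounts for the terms with $q\mid m$. The sum over $k$ has $L^1$-norm $O(\log(2X))$, so~\eqref{eq:Theta} gives $|\Phi(u)|\le\Delta(Xq)^{o(1)}$.

For $u>X^2$ we use instead the trivial bound $\Phi(u)\ll X^2e^{-\pi u/X}$. Since $\Phi(1/u)=\Phi(u)$, it follows that
\[
\left|\int_0^\infty\Phi(u)\frac{du}u\right|\le\Delta(Xq)^{o(1)}.
\]
On the other hand, the substitution $u\mapsto un/m$ in each term shows that
\[
\int_0^\infty\Phi(u)\frac{du}u=\sum_{k\le Z}\tau(k)f(k)\omega(k/X),\qquad
\omega(y)=\int_0^\infty e^{-\pi y(u+1/u)}\frac{du}u.
\]
The function $1/\omega$ is positive, increasing and bounded on $(0,1]$. As our bound holds for every $Z\le X$, partial summation removes the weight $\omega(k/X)$. This proves Theorem~\ref{thm:tau}.

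\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries}
The claimed bound increases with $P$ and exceeds $P^{1/2}$. By partial summation it is therefore enough to prove it for $\sum_{n\le P}\Lambda(n)f(n)$. For $P<q^{3/4}$ it is trivial, so we assume that $P\ge q^{3/4}$. Let $z=P^{1/3}$, and let $U\in[1,z]$ be a parameter. The grouping of variables below is a form of that in~\cite[Section~5]{BFKMM}.

Write $g_z$ for the restriction of an arithmetic function $g$ to $[1,z]$, and $\delta$ for the unit of Dirichlet convolution. A convolution of three functions which vanish on $[1,z]$ vanishes on $[1,P]$. Hence, on $[1,P]$,
\[
\Lambda*(\delta-\mu_z*\mathbf 1)^{*3}=0
\qquad\text{and}\qquad
(\mathbf 1-\mathbf 1_z)^{*2}*(\log-\log_z)=0.
\]
Since $\Lambda*\mathbf 1=\log$, the first relation is the identity of Heath-Brown~\cite{HB},
\[
\Lambda=3\mu_z*\log-3\mu_z^{*2}*\mathbf 1*\log+\mu_z^{*3}*\mathbf 1*\mathbf 1*\log.
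\]
The second expresses $\mathbf 1*\mathbf 1*\log$ through seven convolutions, each with at most two unrestricted factors. Recall that $\mathbf 1*\mathbf 1=\tau$ and $\mathbf 1*\log=\frac12\tau\log$. So we are left with $O(1)$ sums
\[
\Sigma=\sum_{k_1\cdots k_rn\le P}c_1(k_1)\cdots c_r(k_r)\,g(n)\,f(k_1\cdots k_rn),
\]
in which $r\le6$, each $c_i$ is supported on $[1,z]$ and is $O(\log P)$, and
\[
g\in\{\delta,\ \mathbf 1,\ \log,\ \tau,\ \tau\log\}.
\]
Splitting each $c_i$ in two, we can assume that it is supported either on $(U,z]$ or on $[1,U]$. We list those of the former kind first.

Write $\Sigma=\Sigma_1+\Sigma_2$, where $k=k_1\cdots k_r$ satisfies $k\le U$ in $\Sigma_1$ and $k>U$ in $\Sigma_2$.

\subsection{Bounding $\Sigma_1$}
The terms with $q\mid k$ trivially contribute at most $P^{1+o(1)}q^{-1}$. For $q\nmid k$ we apply~\eqref{eq:PV} or Theorem~\ref{thm:tau} to $n\mapsto f(kn)$, with partial summation if $g$ contains a logarithm. For each of the five choices of $g$ (the case $g=\delta$ being trivial), we obtain
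\[
\Biggl|\sum_{n\le P/k}g(n)f(kn)\Biggr|\le\left((P/k)^{1/2}q^{3/8}+(P/k)q^{-1/2}\right)P^{o(1)}.
\]
Summing over $k\le U$ and using the divisor bound, we get
\begin{equation}\label{eq:S1}
|\Sigma_1|\le\left((PU)^{1/2}q^{3/8}+Pq^{-1/2}\right)P^{o(1)}.
\end{equation}

\subsection{Bounding $\Sigma_2$}
We sort the terms by the least $i$ with $k_1\cdots k_i>U$. If $c_1$ is supported on $(U,z]$, then $i=1$ and this product is at most $z$. Otherwise every $k_j$ is at most $U$, and the product is at most $U^2$.

For a given $i$, the condition defining $i$ involves only $k_1,\ldots,k_i$. We thus have a bilinear sum in the variables $k_1\cdots k_i$ and $k_{i+1}\cdots k_rn$, with weights of size at most $P^{o(1)}$. Theorem~\ref{thm:II} with $V=\max\{z,U^2\}$ gives
\begin{equation}\label{eq:S2}
|\Sigma_2|\le\left(PU^{-1/2}+Pq^{-1/4}+P^{2/3}q^{1/4}+P^{1/2}Uq^{1/4}\right)P^{o(1)}.
\end{equation}

\subsection{Optimisation of $U$}
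We take
\[
U=\min\left\{P^{1/2}q^{-3/8},\ P^{1/3}q^{-1/6}\right\}.
\]
Since $P\ge q^{3/4}$, we have $1\le U\le z$ and $P^{2/3}q^{1/4}\le P^{3/4}q^{3/16}$. Furthermore,
\begin{gather*}
(PU)^{1/2}q^{3/8}\le P^{3/4}q^{3/16},\qquad P^{1/2}Uq^{1/4}\le P^{5/6}q^{1/12},\\
PU^{-1/2}=\max\left\{P^{3/4}q^{3/16},\ P^{5/6}q^{1/12}\right\}.
\end{gather*}
Theorem~\ref{thm:main} now follows from~\eqref{eq:S1} and~\eqref{eq:S2}.

\end{document}
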